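\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Strongly interacting communities]{Strongly Interacting Communities with Arbitrarily Rough Preferences}
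\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a community in which each individual is driven by its own rough path, its preference, and in which the distribution of the community enters both the drift and the response to that preference. Cass and Lyons treated interaction through the drift. Bailleul, Catellier and Delarue treated the full interaction for $p$-rough paths with $2\le p<3$.

We prove existence and uniqueness for the full interaction for every $p\geq1$, with coefficients of regularity $\gamma>p$. The result covers fractional Brownian preferences with any Hurst parameter above $1/4$. The main hypothesis is that an accumulated local variation has exponential moments of all orders, and an example shows that no fixed order is enough.

We also bound the derivatives of a finite community with respect to the weights of its members, uniformly in its size. For smoother coefficients this gives a first order expansion of the $N$-particle system with error $O(1/N)$. It follows that chaos propagates at the optimal rate $N^{-1/2}$ in every dimension, and that the empirical measure satisfies a central limit theorem, a question left open by Bailleul, Catellier and Delarue.
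\end{abstract}

\maketitle

\section{Introduction}

Suppose that $N$ individuals move in $\R^e$, and that the $i$th of them has a preference $X^i$, a path in $\R^d$. If the way an individual acts on its preference depends on where the others are, we are led to the system
\begin{equation}\label{particles}
dY^{i,N}_t=b(Y^{i,N}_t,\mu^N_t)\,dt+F(Y^{i,N}_t,\mu^N_t)\,dX^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{Y^{j,N}_t}.
\end{equation}
A very large community is better described by a probability space $(\Omega,\cF,\nu)$ of individuals, and the system then becomes the McKean--Vlasov equation
\begin{equation}\label{mkv}
dY_t(\omega)=b(Y_t(\omega),\mu_t)\,dt+F(Y_t(\omega),\mu_t)\,dX_t(\omega),\qquad \mu_t=(Y_t)_*\nu,\qquad Y_0=\xi .
\end{equation}

Cass and Lyons \cite{CL} proposed to take the preferences to be rough paths, so that neither a filtration nor a Markov property is needed. They considered \emph{weak} interactions, in which $F$ does not depend on $\mu$ and $b$ is linear in $\mu$. They proved existence, uniqueness and propagation of chaos when the accumulated local variation of the preference has exponential moments of all orders. Bailleul \cite{Ba} allowed a nonlinear drift under different assumptions on the noise.

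We call the interaction \emph{strong} when $F$ depends on $\mu$. The path $t\mapsto\mu_t$ may be as rough as the preferences, so it cannot be frozen and treated as a coefficient, and the iterated integrals between different individuals affect the solution. Bailleul, Catellier and Delarue \cite{BCD1} solved \eqref{mkv} for $2\le p<3$, assuming a tail bound $\exp(-t^{1+\eps})$ for the accumulated local variation. Their hypotheses on $F$ are satisfied by interaction kernels of class $C^3_b$. In \cite{BCD2} they proved propagation of chaos, at a rate which deteriorates with the dimension, and asked for a central limit theorem. For general $p$, Delarue and Salkeld \cite{DS1,DS2} have developed an algebraic framework, together with integration and composition of controlled paths, and they leave existence and uniqueness to later work. More is known when the noise is additive, since no iterated integrals are then needed: see \cite{Ta,CDFM} for central limit theorems and \cite{GLM} for rates with singular drifts.

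We prove the following for strong interactions.
\begin{enumerate}
\item Equation \eqref{mkv} has a unique solution for every $p\ge1$ (Theorem \ref{main}). The coefficient $F$ needs only regularity $\gamma>p$, as for a single rough differential equation, and exponential moments replace the tail bound of \cite{BCD1}. For fractional Brownian motion, the admissible Hurst parameters extend from those above $1/3$ to those above $1/4$ (Proposition \ref{gauss}).
\item One exponential moment, of whatever prescribed order, does not ensure uniqueness, even for weak interactions (Proposition \ref{counter}).
\item Chaos propagates (Theorem \ref{chaos}). With three more derivatives on the coefficients,
\[
Y^{i,N}=Y(\omega_i)+\frac1N\sum_{j\ne i}\psi(\omega_i,\omega_j)+O(1/N)
\]
for a centred kernel $\psi$ (Theorem \ref{expansion}). This gives the strong rate $N^{-1/2}$, the weak rate $N^{-1}$ and a central limit theorem for functionals of the trajectories (Corollary \ref{clt}).
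\end{enumerate}
To our knowledge, (1) is the first well-posedness theorem for strong interactions with $p\geq3$, and the rates and the central limit theorem in (3) are new already for general rough preferences with $2\le p<3$. Remark \ref{compare} records the respects in which the hypotheses of \cite{CL,BCD1} are weaker than ours.

We construct the solution by Davie's method \cite{Da}, as a limit of Euler schemes. The main difficulty is that the preferences are not uniformly bounded over the community, so that no time interval is short for all individuals at once. We overcome it with a Gronwall lemma which uses two partitions of time, one for the community and one for each individual. This separation of scales is already present in the fixed point argument of \cite{BCD1}. The words which index our expansions are the partition sequences of \cite{DS1,DS2}. We need only one algebraic identity beyond Chen's, and we obtain it from finite communities by sampling. The observation that \eqref{particles} is itself an instance of \eqref{mkv} goes back to Tanaka \cite{Ta} and is used in \cite{CL,BCD2}. Our passage from derivative bounds to fluctuations uses the Hoeffding decomposition and the jackknife \cite{ES}. Related arguments for classical particle systems appear in \cite{CST,Du,JT}.

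Section \ref{prelim} fixes notation. In Section \ref{communities} we define communities and solutions, and relate them to finite particle systems. Section \ref{wellposed} contains the estimates, the existence and uniqueness theorem, the examples, and the bounds on derivatives in the weights. Section \ref{applications} applies these results to the limit $N\to\infty$.

\section{Preliminaries on rough paths and functions of measures}\label{prelim}

Our reference for rough paths is \cite{FV}. Fix $T>0$ and $p\ge1$, and put $n=\lfloor p\rfloor$. A weakly geometric $p$-rough path has increments $\mathbf x_{st}=(1,\mathbf x^1_{st},\dots,\mathbf x^n_{st})$ which satisfy Chen's relation $\mathbf x_{st}=\mathbf x_{sr}\otimes\mathbf x_{rt}$. By Chow's theorem, each $\mathbf x_{st}$ is the step-$n$ signature of some Lipschitz path. For a path $Y$ we write $Y_{st}=Y_t-Y_s$, and for a function of two times we write $\delta\rho_{srt}=\rho_{st}-\rho_{sr}-\rho_{rt}$.

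By a \emph{control} we mean a nonnegative superadditive function $w(s,t)$ of $0\le s\le t\le T$ which tends to zero uniformly as $t-s\to0$. We also write $w(I)$ when $I=[s,t]$. We measure the accumulated size of a control by
\[
\Lambda(w)=\sup_{\pi=(t_i)}\ \sum_i\log\big(1+w(t_i,t_{i+1})\big),
\]
where the supremum is over partitions of $[0,T]$. The functional $\Lambda$ is monotone and subadditive, and $\log(1+w(0,T))\le\Lambda(w)\le w(0,T)$.

\begin{remark}\label{accumulated}
The accumulated local variation $M_1(w)$ of \cite{CLL,CL} is the supremum of $\sum_i w(t_i,t_{i+1})$ over partitions for which each summand is at most one. Clearly $M_1(w)\log2\le\Lambda(w)$. When $w(s,t)=\|\mathbf x\|^p_{p\text{-var};[s,t]}$, the bound $w\le2^{p-1}\max(1,M_1^p)$ of \cite[Section 4]{CL}, applied on each interval with $w>1$, gives $\Lambda(w)\le C_pM_1(w)$. The two quantities are then equivalent.
\end{remark}

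A \emph{step} of a partition $\pi$ is an interval between consecutive points. Given $w$ and $\alpha>0$, an \emph{$\alpha$-piece} is an interval with endpoints in $\pi$ which is either a step or has $w\le\alpha$.

\begin{lemma}\label{basic}
Let $w$ be a control and let all times below belong to $\pi$.
\begin{enumerate}
\item[(a)] Each $[s,t]$ is a union of at most $1+2\min\{w(s,t)/\alpha,\ \Lambda(w)/\log(1+\alpha)\}$ consecutive $\alpha$-pieces.
\item[(b)] Let $\theta>1$. If $\rho$ vanishes on steps and $|\delta\rho_{srt}|\le w(s,t)^\theta$ for all $s<r<t$, then $|\rho_{st}|\le C_\theta w(s,t)^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take each piece in turn as long as possible. The union of two consecutive pieces then has $w>\alpha$. Part (b) is Young's argument: a partition of $[s,t]$ with $k$ interior points has a point $t_i$ with $w(t_{i-1},t_{i+1})\le2w(s,t)/k$, and we remove such points one at a time.
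\end{proof}

Let $\mathcal P_2$ be the space of probability measures on $\R^e$ with finite second moment, with the quadratic Wasserstein metric. Consider a function $G(y,\mu)$ of $y=(y_1,\dots,y_m)\in(\R^e)^m$ and $\mu\in\mathcal P_2$, with values in a finite dimensional space. We call $G$ \emph{differentiable} if it has bounded continuous derivatives $\partial_lG$ in $y_l$ for $l\le m$, and if
\begin{equation}\label{flat}
G(y,\mu')-G(y,\mu)=\int_0^1\!\!\int g\big(y,z,\mu+\tau(\mu'-\mu)\big)\,(\mu'-\mu)(dz)\,d\tau
\end{equation}
for a function $g$ whose derivative in $z$ is bounded and continuous. That derivative is the Lions derivative of $G$; see \cite[Section 5.4]{CD}. We denote it by $\partial_{m+1}G$, and regard it as a function of $m+1$ space variables with $y_{m+1}=z$.

For $0<\gamma\le1$ let $\cC^\gamma$ be the class of bounded $\gamma$-H\"older functions of $(y,\mu)$. For $\gamma>1$ it is the class of bounded differentiable $G$ with $\partial_1G,\dots,\partial_{m+1}G\in\cC^{\gamma-1}$. These classes decrease in $\gamma$ and are stable under products. For example, $f(y,\int\sigma(y,z)\mu(dz))$ and $f(y,\int z\,\mu(dz))$ belong to $\cC^\gamma$ when $f$ and $\sigma$ are Lip-$\gamma$.

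\begin{notation}
We write $\|\cdot\|_q$ for the norm of $L^q$. The symbol $E_m$ denotes integration against $\nu$ in all the variables $\omega_{m+1},\omega_{m+2},\dots$. For $Y\in L^2(\nu;\R^e)$ we put
\[
G[Y](\omega_1,\dots,\omega_m)=G\big(Y(\omega_1),\dots,Y(\omega_m),Y_*\nu\big).
\]
A word $a=(a_1,\dots,a_k)$ of positive integers, of length $|a|=k$, is \emph{$m$-admissible} if $a_l\le1+\max(m,a_1,\dots,a_{l-1})$ for every $l$. For such a word, $\partial_aG=\partial_{a_k}\cdots\partial_{a_1}G$.
\end{notation}

By \eqref{flat} and dominated convergence, the derivative of $G[Y]$ in a direction $H$ is $\sum_{l\le m+1}E_m[\partial_lG[Y]H(\omega_l)]$. Iterating, we find that for $G\in\cC^\gamma$ and $k<\gamma$ the $k$th directional derivative is the symmetric form
\begin{equation}\label{chain}
D^kG[Y](H_1,\dots,H_k)=\sum_{a}E_m\big[\partial_aG[Y]\big(H_1(\omega_{a_1}),\dots,H_k(\omega_{a_k})\big)\big],
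\end{equation}
where the sum is over $m$-admissible words of length $k$. We use this only when one direction is in $L^3$ and the others have moments of all orders.

\section{Strongly interacting communities}\label{communities}

From now on $F(y,\mu)\in L(\R^d,\R^e)$ and $b(y,\mu)\in\R^e$ are functions of one space variable and a measure, and
\[
F\in\cC^\gamma\ \text{ for some }\gamma>p,\qquad b\in\cC^\beta\ \text{ for some }\beta>1 .
\]

\subsection{Preferences and solutions}

The iterated integrals between individuals have to be part of the data.

\begin{definition}
A \emph{community} is a probability space $(\Omega,\cF,\nu)$ together with measurable maps $\X^k_{st}:\Omega^k\to(\R^d)^{\otimes k}$, for $1\le k\le n$ and $s\le t$, with the following property. For each $m$ and $\nu^{\otimes m}$-almost every $(\omega_1,\dots,\omega_m)$, the arrays
\[
\big(\X^k_{st}(\omega_{i_1},\dots,\omega_{i_k})\big)_{i_1,\dots,i_k\le m}
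\]
are the levels of a weakly geometric $p$-rough path $\X(\omega_1,\dots,\omega_m)$ over $\R^{md}$. We also require each entry of these arrays to have moments of all orders under $\nu^{\otimes m}$.
\end{definition}

For a word $a$ of length $k$ we put $\X^a_{st}=\X^k_{st}(\omega_{a_k},\dots,\omega_{a_1})$. Thus the first letter refers to the last integration.

For $G$ as above and $l\le m+1$, let $L_lG=\partial_lG\,F(y_l,\mu)$. If the preferences were smooth and $b=0$, a solution of \eqref{mkv} would satisfy $dG[Y_t]=\sum_lE_m[L_lG[Y_t]\,dX_t(\omega_l)]$. Iteration of this formula suggests the definition
\[
\cE^k_{st}G[Y]=\sum_{a}E_m\big[(L_{a_k}\cdots L_{a_1}G)[Y]\,\X^a_{st}\big],\qquad \cE^0_{st}G[Y]=G[Y],
\]
where the sum is again over $m$-admissible words of length $k$. For the position itself, let $\cA$ be the set of $1$-admissible words with $a_1=1$ and $1\le|a|\le n$. For $a\in\cA$ put
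\[
F_a=L_{a_{|a|}}\cdots L_{a_2}F\in\cC^{\gamma+1-|a|},
\]
which is a function of $\max_l a_l$ space variables, and define
\[
\cE^k_{st}[Y]=\sum_{a\in\cA,\,|a|=k}E_1\big[F_a[Y]\,\X^a_{st}\big],\qquad
\cE_{st}=\sum_{k=1}^n\cE^k_{st},\qquad
\Psi_{st}[Y]=\cE_{st}[Y]+(t-s)\,b[Y].
\]
When $n=2$, $\cE_{st}$ is the local expansion on which \cite{BCD1} is based.

Chen's relation expresses $\X^c_{st}$ as the sum of $\X^{a'}_{sr}\otimes\X^a_{rt}$ over all ways of writing $c$ as a concatenation $aa'$. Collecting the terms with the same $a$ gives
\begin{equation}\label{chen}
\cE_{st}[Y]=\cE_{sr}[Y]+\sum_{a\in\cA}E_1\Big[\sum_{k=0}^{n-|a|}\cE^k_{sr}F_a[Y]\ \X^a_{rt}\Big].
\end{equation}

\begin{definition}\label{solution}
Let $\xi\in L^2(\nu;\R^e)$. A \emph{solution} of \eqref{mkv} is a measurable family of continuous paths $Y(\omega)$ with $Y_0=\xi$ and $Y_t\in L^2$ such that, for some control $\varpi$ and some $\theta'>1$,
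\[
\big\|Y_{st}-\Psi_{st}[Y_s]\big\|_7\le\varpi(s,t)^{\theta'}\qquad\text{for all }s\le t .
\]
The \emph{Euler scheme} on a partition $\pi$ is defined by $Y^\pi_0=\xi$ and $Y^\pi_{st}=\Psi_{st}[Y^\pi_s]$ for each step $[s,t]$.
\end{definition}

The exponent $7$, like the exponents $3$, $6$ and $8$ below, is chosen only to make H\"older's inequality work.

\subsection{$N$-particle systems}

Let $\Omega=\{1,\dots,N\}$ with weights $\lambda_1,\dots,\lambda_N$. In a finite community we allow weights to vanish, and ``almost every'' will mean ``every''. Such a community is a single rough path over $\R^{Nd}$, and a configuration $Y$ is a point of $\R^{Ne}$. Let $V_j$ be the collection of $d$ vector fields on $\R^{Ne}$ whose $j$th block is $F[Y](j)$ and whose other blocks vanish. These fields are Lip-$\gamma$, and \eqref{chain} gives
\[
V_j\big(G[\,\cdot\,](i_1,\dots,i_m)\big)=\sum_{l:\,i_l=j}L_lG[\,\cdot\,](i_1,\dots,i_m)+\lambda_jL_{m+1}G[\,\cdot\,](i_1,\dots,i_m,j).
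\]
Consequently
\begin{equation}\label{classical}
\cE^k_{st}G[Y]=\sum_{j_1,\dots,j_k}\big(V_{j_1}\cdots V_{j_k}G[\,\cdot\,]\big)(Y)\ \X^k_{st}(j_1,\dots,j_k),
\end{equation}
and $\Psi$ is the usual step-$n$ Euler increment of a rough differential equation with drift on $\R^{Ne}$. Definition \ref{solution} is then Davie's formulation of that equation; see \cite{Da} and \cite[Chapters 10 and 12]{FV}.

Independent individuals $\omega_1,\dots,\omega_N$ with law $\nu$ almost surely form a finite community, which we call a \emph{sample}. With weights $1/N$ and initial positions $\xi(\omega_i)$, its equation is \eqref{particles}. We write $\E$ for expectation over the sample.

Fix $Y\in L^2$. We call a function of finitely many individuals \emph{elementary} if it is built from constants and the $\X^a_{st}$ by finitely many of the following operations: sums, products, injective relabelling of variables, integration in one variable, and the map $H\mapsto G[Y+H]$, where $G$ is bounded and continuous and $H$ depends on one individual. The same expression $Z$ can be evaluated in the uniformly weighted sample, where we denote it by $Z^N$.

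\begin{lemma}\label{lln}
If $Z$ is elementary, then $Z^N(1,\dots,m)\to Z(\omega_1,\dots,\omega_m)$ in every $L^q$, $q<\infty$.
\end{lemma}

\begin{proof}
We use induction on the construction. Each operation preserves the property that $Z^N(i_1,\dots,i_m)$ is bounded in every $L^q$, uniformly in $N$ and in the indices, distinct or not. It is therefore enough to prove convergence in probability, and only the last two operations need comment.

In $N^{-1}\sum_jZ^N(1,\dots,m,j)$ the terms with $j\le m$ are negligible. By exchangeability and the inductive hypothesis, the others may be replaced by $Z(\omega_1,\dots,\omega_m,\omega_j)$. The law of large numbers then applies conditionally on $\omega_1,\dots,\omega_m$.

For the last operation, the mean squared Wasserstein distance between the empirical measures of $Y(\omega_j)+H^N(j)$ and of $(Y+H)(\omega_j)$ is at most $\E|H^N(1)-H(\omega_1)|^2$, which tends to zero. The second measure converges to $(Y+H)_*\nu$ in $\mathcal P_2$ almost surely.
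\end{proof}

The next identity is the only place where we use that the preferences are geometric.

\begin{lemma}\label{compose}
In any community, if $1\le k\le n$ and $G\in\cC^{\gamma'}$ with $\gamma'>k$, then almost everywhere
\[
\cE^k_{st}G[Y]=\sum_{i=1}^k\frac1{i!}\ \sum_{\substack{k_1+\dots+k_i=k\\ k_l\ge1}}D^iG[Y]\big(\cE^{k_1}_{st}[Y],\dots,\cE^{k_i}_{st}[Y]\big).
\]
\end{lemma}

\begin{proof}
Suppose first that the community is finite. Choose a Lipschitz path $x$ in $\R^{Nd}$ with signature $\X_{st}$, and let $z^\eps$ be the endpoint of the solution of $dz=\eps\sum_jV_j(z)\,dx^j$ started at $Y$. By \eqref{classical},
\[
G[z^\eps]=\sum_{l=0}^k\eps^l\cE^l_{st}G[Y]+o(\eps^k),\qquad z^\eps=Y+\sum_{l=1}^k\eps^l\cE^l_{st}[Y]+o(\eps^k).
\]
Insert the second expansion in Taylor's formula for $G[\,\cdot\,]$ and compare the coefficients of $\eps^k$. For a general community, both sides of the identity are elementary and they agree in every sample. They therefore agree by Lemma \ref{lln}.
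\end{proof}

\section{An existence, uniqueness and smoothness theorem}\label{wellposed}

The roughness experienced by the individual $\omega_1$ is measured by
\[
v(s,t)(\omega_1)=\sup_{(t_i)}\ \sum_i\max_{a\in\cA}\big(E_1|\X^a_{t_it_{i+1}}|^2\big)^{p/(2|a|)},
\]
where the supremum is over partitions of $[s,t]$. This function is superadditive. By Fatou's lemma the summands are lower semicontinuous in time, so $v$ and $\Lambda(v)$ are measurable.

\begin{condition}\label{C1}
For almost every individual, $v$ is a control. There is a control $\bar v$ with $\|v(s,t)\|_8\le\bar v(s,t)$, and
\[
\int_\Omega e^{\kappa\Lambda(v)}\,d\nu<\infty\qquad\text{for every }\kappa>0 .
\]
\end{condition}

We assume Condition \ref{C1} up to the end of the proof of Theorem \ref{main}. Put $\bar w(s,t)=\bar v(s,t)+t-s$ and $w=v+\bar w$, and write $\Lambda=\Lambda(w)$. Then $t-s\le\bar w\le w$, $\|w\|_8\le2\bar w$, and $\Lambda\le\Lambda(v)+\bar w(0,T)$. Choose $\eta,\eta'\in(0,1]$ with $n+\eta\le\gamma$ and $1+\eta'\le\beta$ in such a way that
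\[
\theta:=\frac{n+\eta}{p}\qquad\text{satisfies}\qquad 1<\theta<\frac87,\quad \theta\le1+\frac{\eta'}p .
\]

Constants $C$ may change from line to line, and never depend on a partition or on an initial condition. They depend on the community only through a sequence of upper bounds for $\bar v(0,T)$ and for $\int e^{k\Lambda(v)}d\nu$, $k\in\mathbb N$. \emph{For a given sequence, the proofs invoke only finitely many of these bounds.} This will matter when we turn to samples. By H\"older's inequality, for each $c$ there is a $C$ with
\begin{equation}\label{moment}
\big\|e^{c\Lambda}w(s,t)^\kappa\big\|_7\le C\,\bar w(s,t)^\kappa,\qquad0\le\kappa\le\theta .
\end{equation}

\begin{notation}
In an estimate involving times $s\le r\le t$, the symbols $w$ and $\bar w$ stand for $w(s,t)$ and $\bar w(s,t)$. For functions of $m$ individuals we put
\[
W=\sum_{l\le m}w(\omega_l),\qquad \br H=\sum_{l\le m}|H(\omega_l)|+\|H\|_3 ,
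\]
and we write $A\preceq B$ if $A\le C(1+W)^CB$ almost everywhere. Usually $m=1$ and $W=w$.
\end{notation}

\subsection{Local estimates}

For a path $Y$, the remainder $R_{st}=Y_{st}-\Psi_{st}[Y_s]$ satisfies
\begin{equation}\label{deltaR}
\delta R_{srt}=Q_{srt}(Y_s,R_{sr}),\qquad
Q_{srt}(Y,R):=\Psi_{sr}[Y]+\Psi_{rt}\big[Y+\Psi_{sr}[Y]+R\big]-\Psi_{st}[Y].
\end{equation}

\begin{lemma}\label{local}
Uniformly in $s\le r\le t$, $Y\in L^2$ and $H,R,\rho\in L^3$:
\begin{enumerate}
\item[(a)] $|\Psi_{st}[Y]|\preceq w^{1/p}$ and $|D\Psi_{st}[Y]H|\preceq w^{1/p}\br H$;
\item[(b)] $|Q_{srt}(Y,R)|\preceq w^\theta+w^{1/p}\br R$;
\item[(c)] if $|R|\preceq w$, then $|DQ_{srt}(Y,R)(H,\rho)|\preceq w^\theta\br H+w^{1/p}\br\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note how bounds behave under integration. Let $0\le\kappa\le\theta$, and let $Z$ depend on more than $m\ge1$ individuals. Then
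\begin{equation}\label{integrate}
|Z|\preceq W^\kappa\br H\quad\Longrightarrow\quad(E_m|Z|^2)^{1/2}\preceq W^\kappa\br H,
\end{equation}
where on the right $W$ and $\br H$ refer to the remaining $m$ individuals. Indeed, we estimate $(1+W)^CW^\kappa$ in $L^7$ and $\br H$ in $L^3$, and use \eqref{moment}, $\bar w\le w$ and $\frac17+\frac13<\frac12$. The same holds without the factor $\br H$.

Say that an expression $Z[Y]$ has \emph{order $\kappa$} if $|Z[Y]|\preceq W^\kappa$ and $|DZ[Y]H|\preceq W^\kappa\br H$. Orders may be lowered, and they add under products. If $G\in\cC^{\gamma'}$ with $\gamma'>1$, then $G[Y]$ has order $0$. If $Z$ has order $\kappa\le\theta$, then so does $E_mZ$ by \eqref{integrate}. By the Cauchy--Schwarz inequality and the definition of $v$, $E_1[Z\,\X^a_{s't'}]$ then has order $\kappa+|a|/p$ for $a\in\cA$ and $[s',t']\subset[s,t]$. In particular $\cE^k_{s't'}[Y]$ has order $k/p$, which proves (a).

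Put $P=\cE_{sr}[Y]$ and $P'=D\cE_{sr}[Y]H$. Let $0\le j<n$, $0<\zeta\le1$ and $G\in\cC^{j+1+\zeta}$. We claim that
\begin{equation}\label{taylor}
T_jG:=G[Y+P]-\sum_{i=0}^j\frac1{i!}D^iG[Y](P^{\otimes i})\quad\text{has order }\frac{j+\zeta}p .
\end{equation}
By Taylor's formula, $T_jG$ is a weighted integral over $\tau\in[0,1]$ of $D^{j+1}G[Y+\tau P](P^{\otimes (j+1)})$. Its derivative in the direction $H$ is a weighted integral of
\[
\big(D^{j+1}G[Y+\tau P]-D^{j+1}G[Y]\big)(P^{\otimes j},H)+D^{j+1}G[Y+\tau P](P^{\otimes j},P'),
\]
or, when $j=0$, the value of this expression at $\tau=1$. For $|c|=j+1$ the function $\partial_cG$ is bounded, and
\[
\big|\partial_cG[Y+\tau P]-\partial_cG[Y]\big|\le C\Big(\sum_l|P(\omega_l)|+\|P\|_2\Big)^\zeta\preceq W^{\zeta/p}.
\]
The claim now follows from \eqref{chain} and \eqref{integrate}.

With $R'=R+(r-s)b[Y]$ we have $Q_{srt}=Q_1+Q_2+Q_3$, where
\begin{align*}
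Q_1&=\cE_{sr}[Y]+\cE_{rt}[Y+P]-\cE_{st}[Y],\\
Q_2&=(t-r)\,T_0b,\\
Q_3&=\Psi_{rt}[Y+P+R']-\Psi_{rt}[Y+P].
\end{align*}
By \eqref{chen} and Lemma \ref{compose},
\begin{equation}\label{Q1}
Q_1=\sum_{a\in\cA}E_1\Big[\Big(T_{j}F_a+\sum_{i=1}^{j}\frac1{i!}\sum_{k_1+\dots+k_i>j}D^iF_a[Y]\big(\cE^{k_1}_{sr}[Y],\dots,\cE^{k_i}_{sr}[Y]\big)\Big)\X^a_{rt}\Big],
\end{equation}
where $j=n-|a|$ and $1\le k_l\le n$. Since $F_a\in\cC^{j+1+\eta}$, the factor in front of $\X^a_{rt}$ has order $(j+\eta)/p$. Hence $Q_1$ has order $\theta$. By \eqref{taylor}, $Q_2$ has order $1+\eta'/p\ge\theta$. By (a), $|Q_3|\preceq w^{1/p}(\br R+w)$. This proves (b).

For (c), it remains to consider
\[
DQ_3(H,\rho)=D\Psi_{rt}[Y+P+R']\big(\rho+(r-s)Db[Y]H\big)+\big(D\Psi_{rt}[Y+P+R']-D\Psi_{rt}[Y+P]\big)(H+P').
\]
By (a), the first term is $\preceq w^{1/p}\br\rho+w^{1+1/p}\br H$. In the second term we have $|H+P'|\preceq\br H$ and $|R'|\preceq w$, so that $\|R'\|_2\le C\bar w$. The increment of $\partial_lF_a$ between $Y+P$ and $Y+P+R'$ is therefore $\preceq W$ if $|a|<n$, and $\preceq W^\eta$ if $|a|=n$. The increment of $\partial_lb$ is $\preceq W^{\eta'}$. By \eqref{integrate}, the second term is
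\[
\preceq\big(w^{1+1/p}+w^{n/p+\eta}+w^{1+\eta'}\big)\br H\preceq w^\theta\br H.\qedhere
\]
\end{proof}

\subsection{Lipschitz continuity of the Euler scheme}

In this subsection we fix a partition $\pi$, to which all times and all endpoints of intervals belong. For a family $\rho_{st}\in L^3$ and an interval $I$, put
\[
[\rho]_I=\max_{s<t\text{ in }I}\ \|\rho_{st}\|_3\big/\bar w(s,t)^\theta<\infty .
\]

\begin{lemma}\label{absorb}
Let $\rho$ vanish on steps and let $\bar w(I)\le\eps$. Fix an individual, a number $A\geq0$ and an interval $J\subset I$ with $w(J)\le\alpha$, and suppose that $|\delta\rho_{srt}|\preceq w^{1/p}\br{\rho_{sr}}+w^\theta A$ on $J$. If $\alpha$ is small enough, then
\[
|\rho_{st}|\le Cw^\theta\big(A+\eps^{1/p}[\rho]_I\big)\quad\text{on }J .
\]
Neither $C$ nor the threshold for $\alpha$ depends on $\eps$ or on the individual.
\end{lemma}

\begin{proof}
Take $\alpha\le1$, and let $x$ be the maximum of $|\rho_{st}|/w(s,t)^\theta$ on $J$. Since $\bar w\le\min(w,\eps)$, we have $w^{1/p}\bar w^\theta\le\eps^{1/p}w^\theta$. Lemma \ref{basic}(b) gives $x\le C(\alpha^{1/p}x+\eps^{1/p}[\rho]_I+A)$, and we take $C\alpha^{1/p}\le1/2$.
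\end{proof}

\begin{lemma}\label{apriori}
The Euler scheme and its remainder satisfy $|Y^\pi_{st}|\preceq w^{1/p}$ and $|R^\pi_{st}|\preceq w^\theta$.
\end{lemma}

\begin{proof}
We drop the superscript $\pi$. Let $\bar w(I)\le\eps$, and put $A'=1+\eps^{1/p}[R]_I$. By \eqref{deltaR} and Lemmas \ref{local}(b) and \ref{absorb}, $|R_{st}|\le CA'w^\theta$ whenever $[s,t]\subset I$ and $w(s,t)\le\alpha$.

If instead $w(s,t)>\alpha$, we split $[s,t]$ into at most $1+2w/\alpha$ $\alpha$-pieces. On each of them the increment of $Y$ is $\preceq A'$, by Lemma \ref{local}(a) and because $R$ vanishes on steps. Hence $|R_{st}|\le|Y_{st}|+|\Psi_{st}[Y_s]|\preceq A'\preceq A'w^\theta$.

Taking $L^3$ norms and using \eqref{moment}, we get $[R]_I\le C(1+\eps^{1/p}[R]_I)$. We fix $\eps$ so small that this forces $[R]_I\le C$. Since $\bar w\le w$, we now have $|R_{st}|\le Cw^\theta$ for all $s<t$ with $w(s,t)\le\min(\alpha,\eps)$. The splitting argument extends this to $|R_{st}|\preceq w^\theta$ for all $s<t$, and the bound on $Y_{st}$ follows from Lemma \ref{local}(a).
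\end{proof}

The next lemma is the Gronwall inequality on which all our results rest. We will apply it to differences of Euler schemes, and later to their derivatives in the weights.

\begin{lemma}\label{gronwall}
Let $u_t,\rho_{st}\in L^3$, with $\rho$ vanishing on steps, and let $u_0$ and $S\ge0$ belong to $L^7$. Suppose that
\begin{align}
|u_{st}-\rho_{st}|&\preceq w^{1/p}\big(\br{u_s}+S\big),\label{G1}\\
|\delta\rho_{srt}|&\preceq w^{1/p}\br{\rho_{sr}}+w^\theta\big(\br{u_s}+S\big).\label{G2}
\end{align}
Then, with $Z=|u_0|+S+\|u_0\|_7+\|S\|_7$,
\[
|u_t|\le Ce^{C\Lambda}Z,\qquad|u_{st}|\le Ce^{C\Lambda}w^{1/p}Z,\qquad|\rho_{st}|\le Ce^{C\Lambda}w^\theta Z .
\]
\end{lemma}

\begin{proof}
Consider first an interval $I=[\sigma,\tau]$ with $\bar w(I)\le\eps$, and put
\[
B=\max_{t\in I}\|u_t\|_3+\eps^{1/p}[\rho]_I,\qquad g_t=|u_t|+S+B .
\]
Fix an individual. If $J\subset I$ and $w(J)\le\alpha$, then Lemma \ref{absorb}, \eqref{G2} and \eqref{G1} give
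\begin{equation}\label{small}
|\rho_{st}|\le Cw^\theta\max_Jg,\qquad|u_{st}|\le Cw^{1/p}\max_Jg\qquad\text{on }J.
\end{equation}
After decreasing $\alpha$, it follows that $\max_Jg$ is at most twice the value of $g$ at the left endpoint of $J$. On any step $[s,t]\subset I$, \eqref{G1} gives $g_t\le C(1+w(s,t))^Cg_s$. By Lemma \ref{basic}(a), $I$ is a union of at most $C(1+\Lambda)$ $\alpha$-pieces, and the product of the numbers $1+w$ over these pieces is at most $e^\Lambda$. Therefore $\max_Ig\le Ce^{C\Lambda}g_\sigma$. It follows that
\begin{equation}\label{block}
|u_{st}|\le Ce^{C\Lambda}w^{1/p}g_\sigma,\qquad|\rho_{st}|\le Ce^{C\Lambda}w^\theta g_\sigma\qquad\text{on }I.
\end{equation}
Here we use \eqref{small} when $w(s,t)\le\alpha$, and the bound on $\max_Ig$ together with \eqref{G1} otherwise.

So far no constant depends on $\eps$. We take $L^3$ norms in \eqref{block}. By \eqref{moment} and $\frac17+\frac16<\frac13$,
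\[
B\le\|u_\sigma\|_3+C\eps^{1/p}\big(\big\||u_\sigma|+S\big\|_6+B\big).
\]
Fix $\eps$ with $C\eps^{1/p}\le1/2$. Then $B\le C\||u_\sigma|+S\|_6$, and so
\begin{equation}\label{iterate}
\max_{t\in I}|u_t|+S\le Ce^{C\Lambda}\big(|u_\sigma|+S+\big\||u_\sigma|+S\big\|_6\big).
\end{equation}
By \eqref{G1}, this inequality also holds when $I$ is any single step.

Now split $[0,T]$ into at most $1+2\bar w(0,T)/\eps$ intervals which are $\eps$-pieces for $\bar w$. If $|u_\sigma|+S\le Ce^{C\Lambda}Z$ at the start of one of them, then $\||u_\sigma|+S\|_6\le C\|Z\|_7\le CZ$. By \eqref{iterate}, a bound of the same form then holds throughout that piece. Induction over the pieces proves the first assertion. The other two follow from \eqref{block} with $I=[s,t]$ if $\bar w(s,t)\le\eps$. Otherwise $w(s,t)>\eps$, and they follow from the first assertion and \eqref{G1}.
\end{proof}

\begin{corollary}\label{stable}
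\textup{(a)} If $Y$ and $\tilde Y$ are Euler schemes on $\pi$ whose initial values differ by $u_0\in L^7$, then $\max_t|Y_t-\tilde Y_t|\le Ce^{C\Lambda}(|u_0|+\|u_0\|_7)$.

\textup{(b)} For any family $(Y_t)_{t\in\pi}$ in $L^2$ with $Y_0=\xi$,
\[
\Big\|\max_{t\in\pi}|Y_t-Y^\pi_t|\Big\|_6\le C\sum_{\text{steps }[s,t]}\big\|Y_{st}-\Psi_{st}[Y_s]\big\|_7 .
\]
\end{corollary}

\begin{proof}
(a) Put $u=Y-\tilde Y$ and $\rho=R-\tilde R$. By Lemma \ref{apriori}, every convex combination of $R_{sr}$ and $\tilde R_{sr}$ is $\preceq w$. Integrating Lemma \ref{local}(a) and (c) along the segment between the two schemes gives \eqref{G1} and \eqref{G2} with $S=0$.

(b) Write $\pi=(t_i)$. Let $Y^{(i)}$ agree with $Y$ up to time $t_i$ and follow the Euler scheme afterwards. The first of these families is $Y^\pi$ and the last is $Y$. From time $t_{i+1}$ on, $Y^{(i+1)}$ and $Y^{(i)}$ are Euler schemes whose initial values differ by $Y_{t_it_{i+1}}-\Psi_{t_it_{i+1}}[Y_{t_i}]$. Apply (a) on $[t_{i+1},T]$, take $L^6$ norms and sum over $i$.
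\end{proof}

\subsection{Existence and uniqueness}

We can now prove our main theorem.

\begin{theorem}\label{main}
Let $\gamma>p\ge1$ and $\beta>1$, and let $F\in\cC^\gamma$ and $b\in\cC^\beta$. Suppose that the community satisfies Condition \ref{C1}. Then for every $\xi\in L^2$, equation \eqref{mkv} has a solution $Y$, which is unique up to a null set of individuals. For all $s\le t$ and every partition $\pi=(t_i)$,
\begin{gather}
|Y_{st}|\preceq w^{1/p},\qquad\big|Y_{st}-\Psi_{st}[Y_s]\big|\preceq w^\theta,\label{pathwise}\\
\Big\|\max_{t\in\pi}|Y_t-Y^\pi_t|\Big\|_6\le C\max_i\bar w(t_i,t_{i+1})^{\theta-1}.\label{rate}
\end{gather}
If $\tilde Y$ is the solution started from $\tilde\xi$, then $\sup_t|Y_t-\tilde Y_t|\le Ce^{C\Lambda}\big(|\xi-\tilde\xi|+\|\xi-\tilde\xi\|_7\big)$.
\end{theorem}

\begin{proof}
If $Y$ is a solution, Corollary \ref{stable}(b) shows that $\max_{t\in\pi}|Y_t-Y^\pi_t|\to0$ in $L^6$ as the mesh tends to zero. This proves uniqueness.

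For existence, let $\pi'$ refine $\pi$, and apply Corollary \ref{stable}(b) to the restriction of $Y^{\pi'}$ to $\pi$. By Lemma \ref{apriori} and \eqref{moment}, we obtain \eqref{rate} with $Y^{\pi'}$ in place of $Y$. Thus for each $t$, $Y^\pi_t-\xi$ converges in $L^6$ along partitions which contain $t$ and whose mesh tends to zero. Call the limit $Y_t-\xi$. It satisfies \eqref{rate}. By Lemma \ref{local}(a) we may pass to the limit in Lemma \ref{apriori}, which gives \eqref{pathwise} almost everywhere for each pair $s\le t$. The first bound in \eqref{pathwise}, used on a countable dense set of times, shows that $Y$ has a version with continuous paths. The second bound and \eqref{moment} show that this version is a solution. The last assertion is the limit of Corollary \ref{stable}(a).
\end{proof}

\begin{remark}\label{compare}
If $F$ does not depend on $\mu$, then $F_a=0$ unless $a=(1,\dots,1)$. The integrals between different individuals then disappear from $\Psi$, in agreement with \cite[Section 3]{CL}. For that case, \cite{CL} needs no $L^8$ bound on $v$, and needs the drift kernel to be only Lipschitz in its second variable. For $2\le p<3$, \cite{BCD1} assumes an $L^8$ bound of the same kind as ours, but allows non-geometric lifts and measures the derivatives in $\mu$ in mean square. Theorem \ref{main} does not cover these variants.
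\end{remark}

\subsection{The integrability condition}

For the study of samples we will need a further, purely polynomial, assumption.

\begin{condition}\label{C2}
For some $\chi>1/p$ and every word $a$ of length at most $n$, the variable $\sup_{s<t}|\X^a_{st}|/(t-s)^{\chi|a|}$ has moments of all orders.
\end{condition}

Under Condition \ref{C2} there is a function $K\ge1$ on $\Omega$, with moments of all orders, such that
\begin{equation}\label{K}
v(s,t)(\omega)\le K(\omega)(t-s).
\end{equation}
Only the exponential moments in Condition \ref{C1} then remain to be checked. For Gaussian preferences this can be done by the translation argument of Cass, Litterer and Lyons \cite{CLL}, which was adapted to the case $p<3$ in \cite{BCD1}.

\begin{proposition}\label{gauss}
Let $\nu$ be the law of a continuous centred Gaussian process in $\R^d$, started at zero, with independent components. Suppose that its covariance has finite $\varrho$-variation, with a H\"older dominated control, for some $\varrho\in[1,2)$. Let $2\varrho<p<4$, and suppose that the Cameron--Martin space $\mathcal H$ embeds continuously in $C^{q\text{-}\mathrm{var}}$, where $q\geq1$ and $1/p+1/q>1$. Then the natural lift defines a community which satisfies Conditions \ref{C1} and \ref{C2}.
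\end{proposition}

\begin{proof}
We apply \cite[Chapter 15]{FV} to $n$ independent copies of the process. Along some sequence of partitions, the lifts of their piecewise linear interpolations converge almost surely in $p$-variation, and the homogeneous $\chi$-H\"older norm of the limit has all moments for $\chi<1/(2\varrho)$. Define $\X^k_{st}$ as the limit of the corresponding iterated integrals where it exists, and as zero elsewhere. Each entry involves at most $n$ individuals, so this defines a community, and Condition \ref{C2} holds.

Suppose that the lifts converge at $(\omega_1,\dots,\omega_n)$. By the continuity of translation \cite[Section 9.4]{FV}, for every $h\in\mathcal H$ the path $\X(\omega_1+h,\omega_2,\dots,\omega_n)$ is then the translate of $\X(\omega_1,\dots,\omega_n)$ by $(h,0,\dots,0)$. On each interval, translates satisfy
\[
\|T_h\mathbf x\|^p_{p\text{-var}}\le C\big(\|\mathbf x\|^p_{p\text{-var}}+|h|^p_{q\text{-var}}\big);
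\]
see \cite[Section 3]{CLL}. We integrate over $\omega_2,\dots,\omega_n$. This gives an almost everywhere finite function $K'$ such that, for almost every $\omega$ and all $h\in\mathcal H$,
\[
v(s,t)(\omega+h)\le K'(\omega)(t-s)+C|h|^p_{q\text{-var};[s,t]} .
\]
Now $q<2<p$, so $\log(1+Cx^p)\le C'x^q$ for $x\ge0$. Hence
\[
\Lambda(v(\omega+h))\le K'(\omega)T+C|h|^q_{\mathcal H}.
\]
Choose $k$ with $\nu(K'\le k)\ge1/2$. By Borell's inequality \cite{Bo}, the sum of a set of measure at least $1/2$ and the ball of radius $x$ in $\mathcal H$ has inner measure at least $1-e^{-x^2/2}$. Therefore $\nu(\Lambda(v)>kT+Cx^q)\le e^{-x^2/2}$. Since $q<2$, all exponential moments are finite.
\end{proof}

For fractional Brownian motion with Hurst parameter $\mathsf H\in(1/4,1/2]$, we may take $\varrho$, $p$ and $q$ slightly larger than $1/(2\mathsf H)$, $1/\mathsf H$ and $1/(\mathsf H+1/2)$ respectively; see \cite{FV,FV2}. For $\mathsf H>1/2$ we take $1/\mathsf H<p<2$, and both conditions follow from Fernique's theorem. We may enlarge $\Omega$ by an independent factor to carry $\xi$, but we never require $\xi$ to be independent of the preferences.

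The next example shows that the words ``for every $\kappa$'' cannot be dropped from Condition \ref{C1}. By Remark \ref{accumulated}, the same conclusion applies to the integrability condition of \cite{CL}. Non-uniqueness for McKean--Vlasov equations with locally Lipschitz coefficients goes back to Scheutzow \cite{Sch}.

\begin{proposition}\label{counter}
Let $\kappa>0$. There is a community with Lipschitz preferences which satisfies Condition \ref{C2} and $\int e^{\kappa\Lambda(v)}d\nu<\infty$, and a weakly interacting equation with coefficients in every $\cC^\gamma$, which has two distinct solutions started from $\xi=0$.
\end{proposition}

\begin{proof}
Take $d=e=T=1$, $p=3/2$, $\Omega=\{1,2,\dots\}$ and $\nu(k)=2^{-k}$. Let $I_k=[\frac1{k+1},\frac1k]$. Let $X(k)$ increase linearly from $0$ to $4k/c$ on the second half of $I_k$, and be constant before and after. Its Lipschitz constant is $O(k^3)$, so Condition \ref{C2} holds. Also $\Lambda(v(k))\le6k/c$, because $\log(1+x^p)\le px$. The exponential moment is therefore finite when $c$ is large.

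Let $\phi$ be nondecreasing and bounded, with bounded derivatives of all orders, and with $\phi(y)=y$ on $[0,1]$. Consider the equation $Y=\Phi(Y)$, where
\[
\Phi(Y)_t(k)=\int_0^t\!\!\int_\Omega\phi(Y_s)\,d\nu\,ds+c\int_0^t\phi(Y_s(k))\,dX_s(k).
\]
One solution is $Y=0$. Define a continuous path $Z(k)$ as follows. It vanishes before $I_k$, has slope $2^{-k-1}$ on the first half of $I_k$, then solves $dZ=cZ\,dX$ until it reaches $1$, and is constant afterwards. Since $e^{4k}\ge2^{k+2}k(k+1)$, it reaches $1$ by time $1/k$. In particular $Z(k+1)=1$ on $I_k$, so $\int\phi(Z_s)\,d\nu\ge2^{-k-1}$ there. Hence $Z\le\Phi(Z)$.

The map $\Phi$ is monotone, and is bounded for each $k$. Its iterates started from $Z$ therefore increase to a fixed point $Y\ge Z$. This is a solution in the sense of Definition \ref{solution}, because its remainder is $O(k^6(t-s)^2)$.
\end{proof}

\subsection{Smoothness in the weights}

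We now assume Conditions \ref{C1} and \ref{C2}, and consider a sample $\omega_1,\dots,\omega_M$ with deterministic weights $\lambda$. We call $\lambda$ \emph{balanced} if $0\le\lambda_j\le4/M$ for all $j$. We write $Y^\pi_t(i;\lambda)$ for the Euler scheme of this finite community, and $v^\lambda$ for its function $v$. A sequence of events is \emph{negligible} if its probabilities are $O(M^{-k})$ for every $k$.

\begin{lemma}\label{good}
There are events $\cG_M$, symmetric in the sample and with negligible complements, on which the following holds for all balanced $\lambda$. We have
\begin{equation}\label{samplev}
v^\lambda(s,t)(i)\le C\big(v(s,t)(\omega_i)+t-s\big)\qquad\text{for all }i,\ s\le t,
\end{equation}
and the estimates from Lemma \ref{local} to Theorem \ref{main} hold for the sample, with $\bar w=C(t-s)$ and with deterministic constants independent of $M$ and $\lambda$. Moreover, without restriction to $\cG_M$,
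\begin{equation}\label{crude}
\|Y^\pi_{st}(i;\lambda)\|_q\le C_qM^C(t-s)^{1/p}\qquad\text{for every }q<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $K_M\ge1$ be the least number such that $|\X^k_{st}|\le K_M(t-s)^{k\chi}$ at all tuples from the sample. Then $\|K_M\|_q\le C_qM^{n/q}$ for every $q$. Hence $\|K_M\|_q\le C_qM^{1/2}$ for every $q$, and the event $\{K_M>M\}$ is negligible. We exclude it.

It is enough to prove \eqref{samplev} for uniform weights. Fix $a\in\cA$ and $i$, and let $U_{st}$ be the sample version of $E_1|\X^a_{st}|^2$ at the individual $i$. A proportion $O(1/M)$ of the terms in this average have repeated indices. Conditionally on $\omega_i$, the others form a $U$-statistic. The usual moment bound for $U$-statistics gives
\[
\big\|U_{st}-(E_1|\X^a_{st}|^2)(\omega_i)\big\|_q\le C_qM^{-1/2}(t-s)^{2|a|/p}.
\]
Put $c=1/(\chi-1/p)$, and fix $c'>c+1$ with $c'\chi\ge c+3$. By Markov's inequality and a union bound, outside a negligible event we have
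\begin{equation}\label{U}
U_{st}^{1/2}\le v(s,t)(\omega_i)^{|a|/p}+C(t-s)^{|a|/p}
\end{equation}
for all $a$, all $i$, and all $s,t$ which are multiples of $M^{-c'}/2$.

We extend \eqref{U} to all times. If $t-s\le M^{-c}$, it follows directly from $K_M\le M$. Otherwise, let $[s',t']$ be the largest interval in $[s,t]$ with endpoints on the grid. Chen's relation gives
\[
|\X^a_{st}-\X^a_{s't'}|\le CM^{3-c'\chi}\le CM^{-c}\le C(t-s)^{|a|/p},
\]
so \eqref{U} for $[s,t]$ follows from \eqref{U} for $[s',t']$. This proves \eqref{samplev}.

Finally, we exclude the negligible events on which the sample mean of $K^8$, or of $e^{k\Lambda(v)}$ for one of finitely many $k$, exceeds its expectation by more than one. By \eqref{samplev} and \eqref{K}, the sample then satisfies all the bounds from Condition \ref{C1} which our proofs invoke, with deterministic values.

For \eqref{crude}, note that $v^\lambda(s,t)\le CK_M^p(t-s)$ always holds. On intervals of length at most $K_M^{-p}$, Lemma \ref{apriori} therefore applies with deterministic constants, and gives $|Y^\pi_{st}|\le CK_M(t-s)^{1/p}$. The same bound is immediate on a step. By Lemma \ref{basic}(a), $|Y^\pi_{st}|\le CK_M^{p+1}(t-s)^{1/p}$ in general.
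\end{proof}

\begin{proposition}\label{weights}
Suppose in addition that $\gamma>p+3$, that $\beta>4$, and that $\xi$ has moments of all orders. Let $0\le l\le3$, and let $h_1,\dots,h_l\in\R^M$ each have sum zero. Then for balanced $\lambda$ and every $q<\infty$, the derivatives in $\lambda$ satisfy
\[
\big\|1_{\cG_M}\,\partial_{h_1}\cdots\partial_{h_l}Y^\pi_{st}(i;\lambda)\big\|_q\le C_q\,|h_1|_{\ell^1}\cdots|h_l|_{\ell^1}\,(t-s)^{1/p},
\]
where $C_q$ does not depend on $M$, $\lambda$, $i$ or $\pi$.
\end{proposition}

\begin{proof}
By multilinearity we may take each direction to be of the form $\delta_j-\delta_k$. By \eqref{flat}, the derivative of $G(y,\mu)$ at $\mu=\sum_i\lambda_i\delta_{z_i}$ in this direction, with the positions held fixed, is
\begin{equation}\label{weightder}
\int_0^1\partial_{m+1}G\big(y,z_k+\sigma(z_j-z_k),\mu\big)(z_j-z_k)\,d\sigma .
\end{equation}
Together with \eqref{chain}, this shows that the Euler scheme is a $C^3$ function on the closed simplex of weights.

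Call a family of random variables \emph{tame} if, after multiplication by $1_{\cG_M}$, it is bounded in every $L^q$, uniformly in $M$, $\pi$, $\lambda$, the directions and the individuals involved. Sums, products, $\lambda$-averages and $L^7(\lambda)$ norms of tame variables are tame. By Lemma \ref{good}, the quantities $e^{C\Lambda}$ and $\sup_{s<t}w/(t-s)$ of the sample are tame. Write $\partial^l=\partial_{h_1}\cdots\partial_{h_l}$, and drop the superscript $\pi$. We prove by induction on $l$ that
\[
\max_t|\partial^lY_t|,\qquad\max_{s<t}\frac{|\partial^lY_{st}|}{(t-s)^{1/p}},\qquad\max_{s<t}\frac{|\partial^lR_{st}|}{(t-s)^\theta}
\]
are tame. For $l=0$ this follows from Lemma \ref{apriori} and the assumption on $\xi$.

Let $l\ge1$, and put $u=\partial^lY$ and $\rho=\partial^lR$. Then $u_0=0$ and $\rho$ vanishes on steps. Differentiating the definition of $R$ and the identity \eqref{deltaR}, we obtain
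\begin{equation}\label{linearised}
u_{st}-\rho_{st}=D\Psi_{st}[Y_s]u_s+S'_{st},\qquad
\delta\rho_{srt}=DQ_{srt}(Y_s,R_{sr})(u_s,\rho_{sr})+S''_{srt},
\end{equation}
where $S'$ and $S''$ contain only derivatives of $Y$ and $R$ of order less than $l$. We claim that
\begin{equation}\label{source}
|S'_{st}|\le S\,(t-s)^{1/p},\qquad|S''_{srt}|\le S\,(t-s)^\theta
\end{equation}
for a tame $S$ which does not depend on the times.

To prove this, we return to the decomposition $Q=Q_1+Q_2+Q_3$. We use \eqref{Q1}, write $T_jF_a$ and $T_0b$ as integral remainders, and write $Q_3=\int_0^1D\Psi_{rt}[Y_s+P+\tau R']R'\,d\tau$. After expanding by \eqref{chain}, $Q$ becomes a finite sum of averages, over individuals and over $\tau$, of products of two kinds of factor.
\begin{enumerate}
\item[(i)] Derivatives of $F$ of order at most $n$, or of $b$ of order at most one, evaluated at one of the configurations $Y_s$, $Y_s+\tau P$ or $Y_s+P+\tau R'$. These functions have three further bounded derivatives.
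\item[(ii)] Iterated integrals $\X^k$ over subintervals of $[s,t]$, lengths of such subintervals, and $R_{sr}$. We give these the degrees $k/p$, $1$ and $\theta$ respectively.
\end{enumerate}
The total degree of each product is at least $(n+1)/p$ in $Q_1$, and at least $1+1/p$ in $Q_2$ and $Q_3$. It is therefore at least $\theta$. The quantities $P$ and $R'$ inside the factors (i) are themselves sums of this type.

A derivative in the direction $\delta_j-\delta_k$ acts in one of three ways. It may replace a $\lambda$-average by the difference of the values at $j$ and $k$. It may fall on a factor $R_{sr}$, or on one of its derivatives, to which we also give degree $\theta$. Or it may fall on a factor of kind (i). In that case, \eqref{chain} and \eqref{weightder} produce averages of a higher derivative of $F$ or $b$, multiplied by values of the configuration or of its derivative, on which later derivatives act in the same way. None of these operations lowers the total degree, and the number of terms does not depend on $M$.

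The terms containing $u$ or $\rho$ add up to $DQ_{srt}(Y_s,R_{sr})(u_s,\rho_{sr})$. In every other term, each factor of degree $\kappa\geq0$ is bounded by $(t-s)^\kappa$ times a tame variable independent of the times. This follows from Condition \ref{C2} and the inductive hypothesis. The bound on $S''$ follows. The bound on $S'$ is proved in the same way, since every product in $\Psi$ has degree at least $1/p$.

On $\cG_M$, Lemmas \ref{local} and \ref{apriori}, together with \eqref{linearised}, \eqref{source} and $t-s\le w$, give \eqref{G1} and \eqref{G2}. Lemma \ref{gronwall} now completes the induction.
\end{proof}

\section{Applications}\label{applications}

Let $\omega_1,\omega_2,\dots$ be independent with law $\nu$. Let $Y^{1,N},\dots,Y^{N,N}$ solve \eqref{particles} for the first $N$ of these individuals, and let $Y$ solve \eqref{mkv}. We write $|\cdot|_\infty$ for the uniform norm on $\mathsf C=C([0,T];\R^e)$. Propagation of chaos, in the sense of \cite{Sz}, needs no extra regularity of the coefficients.

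\begin{theorem}\label{chaos}
Under the hypotheses of Theorem \ref{main} and Condition \ref{C2}, $|Y^{i,N}-Y(\omega_i)|_\infty\to0$ in probability for each $i$.
\end{theorem}

\begin{proof}
Let $Y^{i,N,\pi}$ be the Euler scheme of the particle system, and let $|\pi|$ be the mesh. By Lemma \ref{good}, \eqref{rate} and exchangeability,
\[
\Big\|1_{\cG_N}\max_{t\in\pi}|Y^{i,N}_t-Y^{i,N,\pi}_t|\Big\|_6\le C|\pi|^{\theta-1}.
\]
By \eqref{pathwise}, $|Y^{i,N}_{st}|\le CK(\omega_i)^C(t-s)^{1/p}$ on $\cG_N$. The corresponding bounds also hold for $Y(\omega_i)$. For fixed $\pi$ the function $Y^\pi_t-\xi$ is elementary, so Lemma \ref{lln} gives $Y^{i,N,\pi}_t\to Y^\pi_t(\omega_i)$ in probability. Now let $N\to\infty$ and then $|\pi|\to0$.
\end{proof}

With more regularity we can identify the error. The kernel $\psi(\omega,\omega')$ below describes the influence of the individual $\omega'$ on the trajectory of $\omega$.

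\begin{theorem}\label{expansion}
Let $F\in\cC^\gamma$ and $b\in\cC^\beta$ with $\gamma>p+3$ and $\beta>4$. Suppose that Conditions \ref{C1} and \ref{C2} hold, and that $\xi$ has moments of all orders. Then there is a measurable map $\psi:\Omega^2\to\mathsf C$ with
\[
\psi_0=0,\qquad\int\psi(\omega,\omega')\,\nu(d\omega')=0,\qquad\|\psi_{st}\|_q\le C_q(t-s)^{1/p},
\]
such that, for all $q<\infty$ and $i\le N$,
\[
\bigg\|\,\Big|Y^{i,N}-Y(\omega_i)-\frac1N\sum_{j\ne i}\psi(\omega_i,\omega_j)\Big|_\infty\bigg\|_q\le\frac{C_q}N .
\]
\end{theorem}

\begin{proof}
We first fix a partition $\pi$ and points $s<t$ in it. We add an independent individual $\omega_0$, and put
\[
f(\lambda)=Y^\pi_{st}(0;\lambda)\big/(t-s)^{1/p}.
\]
Adding further individuals of weight zero does not change $f$. We write $Z=O(x)$ if $\|Z\|_q\le C_qx$ for all $q$, uniformly in $\pi$, $s$ and $t$. Let $\lambda^N$ be uniform on $\{1,\dots,N\}$, and put $f_N=f(\lambda^N)$. For $N\ge2$, all the samples below have at most $N+4$ members and weights at most $1/N$, so the weights are balanced. We can thus estimate differences of values of $f$ by Taylor's formula and Proposition \ref{weights} on the event $\cG$ of the relevant sample, and by \eqref{crude} on its negligible complement.

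\emph{Step 1: the linear part.} Let $\Delta_k$ denote the value of a function of the sample minus its value when $\omega_k$ is replaced by an independent copy. This replacement moves weight $1/N$ from one individual to another. Hence
\[
\Delta_kf_N=O(N^{-1}),\qquad\Delta_j\Delta_kf_N=O(N^{-2})\quad(j\ne k).
\]
Put $m_N=\E[f_N\mid\omega_0]$ and $\psi_N(\omega_0,\omega_k)=N\,\E[\Delta_kf_N\mid\omega_0,\omega_k]$. Then $\psi_N=O(1)$, and $\psi_N$ is centred in its second variable. With $\cF_k=\sigma(\omega_0,\dots,\omega_k)$ we have $f_N-m_N=\sum_k\E[\Delta_kf_N\mid\cF_k]$. Decomposing each summand in the same way gives
\[
f_N-m_N-\frac1N\sum_{k=1}^N\psi_N(\omega_0,\omega_k)=\sum_{k=1}^N\ \sum_{1\le j<k}\E\big[\Delta_j\Delta_kf_N\mid\cF_j,\omega_k\big].
\]
For fixed $k$ the terms are martingale differences in $j$, and the inner sums are martingale differences in $k$. Two applications of Burkholder's inequality show that the right side is $O(N^{-1})$.

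\emph{Step 2: convergence of $m_N$.} Let $\lambda^{(j)}$ be uniform on $\{1,\dots,N+1\}\setminus\{j\}$. These weights have mean $\lambda^{N+1}$, and lie at $\ell^1$ distance $2/(N+1)$ from it. The linear terms in Taylor's formula therefore cancel, and
\begin{equation}\label{jack}
\frac1{N+1}\sum_{j=1}^{N+1}f(\lambda^{(j)})-f(\lambda^{N+1})=O(N^{-2}).
\end{equation}
Conditioning on $\omega_0$ gives $m_N-m_{N+1}=O(N^{-2})$. Hence $m_N=m_\infty+O(N^{-1})$ for some $m_\infty$, and $f_N\to m_\infty$ by Step 1. The value of $f$ at the uniform weights on $\{0,\dots,N\}$ is $f_N+O(N^{-1})$. Lemma \ref{lln} therefore shows that $m_\infty=Y^\pi_{st}(\omega_0)/(t-s)^{1/p}$.

\emph{Step 3: convergence of $\psi_N$.} Add two more independent individuals $\omega_*$ and $\omega_\dagger$, and let $g(\lambda)$ be the derivative of $f$ in the direction $\delta_*-\delta_\dagger$. Let $\hat g(\lambda)$ be $g(\lambda)$ multiplied by the indicator of the event $\cG$ for the sample formed by $0$, $*$, $\dagger$ and the support of $\lambda$. Then $\hat g(\lambda^N)=O(1)$.

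The estimate \eqref{jack} also holds for $\hat g$. On the intersection of the $O(N)$ events $\cG$ involved, this follows from the bound on third derivatives of $f$. The complement of this intersection is negligible, and there we use $\hat g=O(1)$. So $c_N=\E[\hat g(\lambda^N)\mid\omega_0,\omega_*]$ satisfies $c_N-c_{N+1}=O(N^{-2})$.

Let $\lambda^*$ and $\lambda^\dagger$ be uniform on $\{1,\dots,N,*\}$ and on $\{1,\dots,N,\dagger\}$. The bound on second derivatives gives
\[
(N+1)\big(f(\lambda^*)-f(\lambda^\dagger)\big)=\hat g(\lambda^N)+O(N^{-1}).
\]
Conditioning on $\omega_0$ and $\omega_*$, we obtain $\psi_{N+1}(\omega_0,\omega_*)=c_N+O(N^{-1})$. Hence $\psi_N=\psi_\infty+O(N^{-1})$ for some centred $\psi_\infty=O(1)$.

\emph{Step 4: removal of the partition.} All these constructions are linear in $f$. Thus $(t-s)^{1/p}\psi_\infty$ is the increment of a centred family $(\psi^\pi_t)_{t\in\pi}$ with $\psi^\pi_0=0$. We combine the three steps and relabel the individuals, noting that a change from $1/N$ to $1/(N+1)$ in front of the sum costs $O(N^{-1})$. The result is
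\begin{gather*}
\|\psi^\pi_{st}\|_q\le C_q(t-s)^{1/p},\\
\Big\|Y^{i,N,\pi}_{st}-Y^\pi_{st}(\omega_i)-\frac1N\sum_{j\ne i}\psi^\pi_{st}(\omega_i,\omega_j)\Big\|_q\le\frac{C_q}N(t-s)^{1/p}.
\end{gather*}
For $N\le2$ the second bound follows from \eqref{crude} and Lemma \ref{apriori}.

Let $\pi$ run through the dyadic partitions. Along a subsequence, $\psi^\pi_t$ converges weakly in $L^2(\nu^{\otimes2})$, for every dyadic $t$, to a centred limit $\psi_t$. For fixed $N$, both Euler schemes converge in $L^2$, by Theorem \ref{main} and \eqref{crude}. The $L^q$ norms are lower semicontinuous under weak convergence in $L^2$. The two bounds therefore hold without the superscript $\pi$, for all $N$ and all dyadic $s<t$. Kolmogorov's criterion extends $\psi$ to a continuous path, and gives the estimate in the uniform norm.
\end{proof}

\begin{corollary}\label{clt}
Under the hypotheses of Theorem \ref{expansion} the following hold.
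\begin{enumerate}
\item[(a)] For every $q<\infty$, $\big\||Y^{i,N}-Y(\omega_i)|_\infty\big\|_q\le C_qN^{-1/2}$. Moreover $\sqrt N\,\|Y^{i,N}_t-Y_t(\omega_i)\|_2\to\|\psi_t\|_2$.
\item[(b)] If $\varphi:\mathsf C^k\to\R$ has a bounded Lipschitz Fr\'echet derivative, then
\[
\big|\E\varphi(Y^{1,N},\dots,Y^{k,N})-\E\varphi(Y(\omega_1),\dots,Y(\omega_k))\big|\le C/N .
\]
\item[(c)] If $\varphi:\mathsf C\to\R$ has a bounded Lipschitz Fr\'echet derivative, then
\[
\sqrt N\,\Big(\frac1N\sum_{i=1}^N\varphi(Y^{i,N})-\int\varphi(Y)\,d\nu\Big)
\]
converges in law to a centred Gaussian variable. Its variance is the variance under $\nu$ of
\[
\omega\mapsto\varphi(Y(\omega))+\int D\varphi(Y(\omega'))\,\psi(\omega',\omega)\,\nu(d\omega').
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Conditionally on $\omega_i$, the paths $\psi(\omega_i,\omega_j)$ with $j\neq i$ are independent and centred. Burkholder's inequality for the increments of their sum, followed by Kolmogorov's criterion, gives the bound in (a). Computing the variance of the sum gives the limit.

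For (b) we expand $\varphi$ to first order. The quadratic error is $O(1/N)$ by (a). In the linear term, the summands $\psi(\omega_i,\omega_j)/N$ with $j>k$ contribute zero mean, and there are fewer than $k^2$ others.

For (c), put $h(\omega',\omega)=D\varphi(Y(\omega'))\psi(\omega',\omega)$ and $\bar h(\omega)=\int h(\omega',\omega)\,\nu(d\omega')$. The same expansion gives
\[
\frac1N\sum_i\varphi(Y^{i,N})=\frac1N\sum_i\varphi(Y(\omega_i))+\frac1{N^2}\sum_{i\ne j}h(\omega_i,\omega_j)+O(1/N).
\]
The kernel $h(\omega',\omega)-\bar h(\omega)$ is centred in each variable. The second term on the right therefore equals $N^{-1}\sum_j\bar h(\omega_j)$, up to an error of order $1/N$ in $L^2$. Since $\bar h$ is centred, the classical central limit theorem finishes the proof.
\end{proof}

By (a), the rate $N^{-1/2}$ is exact unless $\psi=0$. It cannot be improved in general: for $e=2$, $F=0$ and $b(y,\mu)=(0,\int\sin z_1\,\mu(dz))$, the second component of $\psi_t(\omega,\omega')$ is $t\,(\sin\xi_1(\omega')-\int\sin\xi_1\,d\nu)$. Since the statement in (c) is linear in $\varphi$, the convergence holds jointly for any finite family of functionals. We have not addressed large deviations for strongly interacting communities, a question which is also raised in \cite{BCD2}.

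\begin{thebibliography}{99}

\bibitem{Ba} I. Bailleul, Flows driven by rough paths, \emph{Rev. Mat. Iberoam.} 31 (2015), 901--934.

\bibitem{BCD1} I. Bailleul, R. Catellier and F. Delarue, Solving mean field rough differential equations, \emph{Electron. J. Probab.} 25 (2020), paper 21.

\bibitem{BCD2} I. Bailleul, R. Catellier and F. Delarue, Propagation of chaos for mean field rough differential equations, \emph{Ann. Probab.} 49 (2021), 944--996.

\bibitem{Bo} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I}, Springer, 2018.

\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, \emph{Ann. Probab.} 41 (2013), 3026--3050.

\bibitem{CL} T. Cass and T. Lyons, Evolving communities with individual preferences, \emph{Proc. Lond. Math. Soc.} 110 (2015), 83--107.

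\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse, Weak quantitative propagation of chaos via differential calculus on the space of measures, arXiv:1901.02556.

\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P. Friz and M. Maurelli, Pathwise McKean--Vlasov theory with additive noise, \emph{Ann. Appl. Probab.} 30 (2020), 2355--2392.

\bibitem{Da} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, \emph{Appl. Math. Res. Express} (2008), abm009.

\bibitem{DS1} F. Delarue and W. Salkeld, An example driven introduction to probabilistic rough paths, arXiv:2106.09801.

\bibitem{DS2} F. Delarue and W. Salkeld, Probabilistic rough paths II: Lions--Taylor expansions and random controlled rough paths, arXiv:2203.01185.

\bibitem{Du} M. Duerinckx, On the size of chaos via Glauber calculus in the classical mean-field dynamics, arXiv:1912.01366.

\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance, \emph{Ann. Statist.} 9 (1981), 586--596.

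\bibitem{FV2} P. Friz and N. Victoir, A variation embedding theorem and applications, \emph{J. Funct. Anal.} 239 (2006), 631--637.

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GLM} L. Galeati, K. L\^e and A. Mayorcas, Quantitative propagation of chaos for singular interacting particle systems driven by fractional Brownian motion, arXiv:2403.05454.

\bibitem{JT} B. Jourdain and A. Tse, Central limit theorem over non-linear functionals of empirical measures with applications to the mean-field fluctuation of interacting diffusions, \emph{Electron. J. Probab.} 26 (2021), 1--34.

\bibitem{Sch} M. Scheutzow, Uniqueness and non-uniqueness of solutions of Vlasov--McKean equations, \emph{J. Austral. Math. Soc. Ser. A} 43 (1987), 246--256.

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

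\bibitem{Ta} H. Tanaka, Limit theorems for certain diffusion processes with interaction, in \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984, 469--488.

\end{thebibliography}

\end{document}
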